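\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eop}{\hfill$\Box$\par\medbreak}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Zero biasing and the discrete entropic central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the entropic central limit
theorem for lattice random variables with finite variance. It rests on
one inequality: in relative entropy, a density is at least as close to
the Gaussian as it is to its own zero-bias transform. No Fourier
analysis, Fisher information, or earlier form of the central limit
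theorem is used.
\end{abstract}

\section{Introduction}

Let $X,X_1,X_2,\ldots$ be independent and identically distributed
(i.i.d.) random variables with mean $\mu$ and variance
$\sigma^2\in(0,\infty)$, and put $S_n=X_1+\cdots+X_n$ and
$\hat S_n=S_n/\sqrt n$. For a random variable $Y$ with density $f$ and
finite variance $v$, write $h(Y)=-\int f\log f$ for its {\em entropy},
with natural logarithms. Write $D(f\|g)=\int f\log(f/g)$ for
{\em relative entropy}. If $\phi$ is the Gaussian density with the mean
and variance of $Y$, then
\begin{equation}\label{eq:deficit}
D(Y):=D(f\|\phi)=\frac12\log(2\pi e v)-h(Y)\geq 0.
\end{equation}
Barron's entropic central limit theorem (CLT)~\cite{barron} says that
$D(\hat S_n)\to0$ when $X$ has a density with finite entropy.

This note concerns the lattice version of that theorem. A random
variable is {\em lattice} if it takes values in $a+h\Z$ for some
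$a\in\R$ and $h>0$, and the largest possible $h$ is its
{\em maximal span}. If $Y$ is such a variable, with probability mass
function $p$, its entropy is $H(Y)=-\sum_y p(y)\log p(y)$. With $\phi$
as above, its distance from the quantised Gaussian is
$$
D(Y):=\sum_{y\in a+h\Z}p(y)\log\frac{p(y)}{q(y)},
\qquad q(y)=\int_y^{y+h}\phi(t)\,dt.
$$
We give a new proof of the two main results of Gavalakis and
Kontoyiannis~\cite[Theorems~1.1 and~1.2]{GK}.

\begin{theorem}[Entropy convergence]\label{thm:H}
If $X$ is lattice, with maximal span $h$ and finite variance $\sigma^2$,
then
$$
\lim_{n\to\infty}\Big[H(S_n)-\log\frac{\sqrt n}{h}\Big]
=\frac12\log(2\pi e\sigma^2).
$$
\end{theorem}

\begin{theorem}[Discrete entropic CLT]\label{thm:D}
Under the same assumptions, $D(\hat S_n)\to0$ as $n\to\infty$.
\end{theorem}

\noindent
{\bf Paper outline and proof ideas.}
Section~\ref{s:zero} shows that $D(Y)\leq D(f\|f^*)$, where $f^*$ is the
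zero-bias transform of the density $f$ of $Y$. This removes the Gaussian
from the problem, because zero biasing a sum changes only one of its
summands. Section~\ref{s:lattice} checks that changing one summand has a
vanishing effect on a long sum, and deduces both theorems. Beyond basic
integration theory, the only facts assumed are the nonnegativity of
relative entropy and, for Theorem~\ref{thm:D}, the data processing
inequality.

\medskip

There are two earlier routes to these results. Takano~\cite{takano}
derived entropy convergence from the local limit theorem, with rates
under further moment conditions. Fu and Li~\cite{fuli} recently used
local limit theorems to treat R\'enyi divergences. On that route the
Gaussian approximation is imported, as a uniform asymptotic formula for
$\PP(S_n=s)$ that is usually proved by Fourier inversion. The proof
in~\cite{GK} avoids the local limit theorem. It combines Barron's
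theorem, de Bruijn's identity, convergence of Fisher information,
Stirling estimates for the binomial entropy, and a Bernoulli part
decomposition of blocks of summands. The proof below needs none of the
ingredients of either route. In particular, it never approximates
$\PP(S_n=s)$, and it involves no blocking, truncation, or separate
treatment of tails.

Several of the ideas used here have a history. The zero-bias transform
and its action on sums are due to Goldstein and Reinert~\cite{GR}. The
ratio $f^*/f$ is a normalised Stein kernel, which Cacoullos,
Papathanasiou and Utev~\cite{CPU} used to prove a CLT in total
variation. Goldstein and Xia~\cite{GX} combined zero biasing with
smoothness under shifts to approximate integer-valued sums, also in
total variation. Stein kernels were used to bound relative entropy
in~\cite{NPS,LNP}, by way of de Bruijn's identity. The change of
variables in Proposition~\ref{prop:zero} comes from the transport proofs
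of Talagrand~\cite{talagrand} and Cordero-Erausquin~\cite{cordero}.
Lemma~\ref{lem:shift} is classical, cf.~\cite{mineka}, and so is the
addition of uniform noise, which also appears in~\cite{GK}. The
contribution of this note is the bound $D(Y)\leq D(f\|f^*)$, which we
have not seen stated in this form, and its use to prove the entropic
CLT.

\section{Relative entropy and zero biasing}\label{s:zero}

Let $Y$ be any random variable with mean zero and variance
$v\in(0,\infty)$, and write $\E[Y;B]$ for $\E[Y\mathbb{I}_B]$. Then
\begin{equation}\label{eq:positive}
\E[Y;Y>t]=\E[-Y;Y\leq t]\geq0,\qquad t\in\R,
\end{equation}
where the sign is clear from the first form if $t\geq0$ and from the
second if $t<0$. Suppose $\psi$ is nondecreasing and locally absolutely
continuous on an open interval $J$ with $\PP(Y\in J)=1$. Then $0\in J$,
and Tonelli's theorem, applied on each side of $0$, gives
\begin{equation}\label{eq:stein}
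\E\big[Y(\psi(Y)-\psi(0))\big]=\int_J\psi'(t)\,\E[Y;Y>t]\,dt.
\end{equation}
The choice $\psi(t)=t$ shows that
$$
f^*(t):=\frac1v\,\E[Y;Y>t]
$$
is a probability density, whether or not $Y$ has one. It is called the
{\em zero-bias density} of $Y$.

\begin{proposition}[Zero-bias bound]\label{prop:zero}
If $Y$ has mean zero, finite variance $v$, and density $f$, then
$$
D(Y)\leq D(f\|f^*).
$$
\end{proposition}

\noindent
{\sc Proof. }
Let $F$ be the distribution function of $Y$, and let $\Phi,\phi$ be the
distribution function and density of $N(0,v)$. The open interval
$J=\{0<F<1\}$ contains $Y$ almost surely, and $f^*>0$ on $J$
by~\eqref{eq:positive}. On $J$, the map $\psi=\Phi^{-1}\circ F$ is
nondecreasing and locally absolutely continuous, with
$\psi'=f/(\phi\circ\psi)$ almost everywhere. Since $F(Y)$ is uniform,
$\psi(Y)\sim N(0,v)$.

Thus $Y$ and $\psi(Y)$ have the same second moment, and we use this
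twice. First, as $\log\phi(t)$ is an affine function of $t^2$,
$$
D(Y)=\E\log\frac{f(Y)}{\phi(Y)}
=\E\log\frac{f(Y)}{\phi(\psi(Y))}=\E\log\psi'(Y).
$$
Second, by~\eqref{eq:stein} and the Cauchy--Schwarz inequality,
$$
\int_J\psi'f^*=\frac1v\,\E[Y\psi(Y)]\leq1.
$$
The inequality $\log x\leq x-1$ gives
$\log\psi'\leq\log(f/f^*)+\psi'f^*/f-1$ almost everywhere on
$J\cap\{f>0\}$. Integrating against $f$,
$$
D(Y)\leq D(f\|f^*)+\int_J\psi'f^*-1\leq D(f\|f^*),
$$
as claimed.
\eop

Although we will not need this, for smooth positive $f$ and $v=1$ the
proposition can also be read as Stam's inequality between entropy and
Fisher information~\cite{stam}, applied to the random variable
$\int_0^Y f/f^*$. This substitution is the one behind Fathi's
construction of Stein kernels from moment maps~\cite{fathi}.

\section{Lattice sums and uniform smoothing}\label{s:lattice}

Replacing $X$ by $(X-\mu)/h$ changes neither $H(S_n)$ nor
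$D(\hat S_n)$, and it divides the variance by $h^2$. So we may assume
that $\mu=0$ and $h=1$. Let $p$ be the probability mass function of $X$
on $a+\Z$.

Let $U$ be uniform on $(-\frac12,\frac12)$ and let $X^*$ have the
zero-bias density of $X$, with $U,X^*,X,X_1,X_2,\ldots$ independent.
Put $Y_n=S_n+U$. It has mean zero, variance $v_n=n\sigma^2+\frac1{12}$,
and density
$$
f_n(s+u)=\PP(S_n=s),\qquad s\in na+\Z,\quad |u|<\tfrac12.
$$
Hence $h(Y_n)=H(S_n)$, and~\eqref{eq:deficit} becomes
\begin{equation}\label{eq:goal}
D(Y_n)=\frac12\log(2\pi e v_n)-H(S_n).
\end{equation}

For $n\geq2$ we will compare $Y_n=Y_{n-1}+X_n$ with $Y_{n-1}+X^*$. The
densities of $X^*+U$ and $Y_{n-1}+X^*$ are, respectively,
$$
w(t)=\frac1{\sigma^2}\,\E[X;X+U>t]
\qquad\mbox{and}\qquad
g_n(t)=\E\,w(t-S_{n-1}).
$$
The first lemma relates $g_n$ to $f_n$ and to the zero-bias density
$f_n^*$ of $Y_n$.

\begin{lemma}[Replacing one summand]\label{lem:replace}
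There is a constant $c>0$ such that, for all $n\geq2$:
\begin{itemize}
\item[{\rm(i)}] $v_nf_n^*\geq n\sigma^2g_n$;
\item[{\rm(ii)}] $g_n(s+u)\geq c(\frac12-|u|)f_n(s+u)$ for all
$s\in na+\Z$ and $|u|<\frac12$.
\end{itemize}
\end{lemma}

\noindent
{\sc Proof. }
(i) By symmetry among the $X_i$,
$$
v_nf_n^*(t)=n\,\E[X_n;Y_n>t]+\E[U;Y_n>t].
$$
Conditioning on $S_{n-1}$ shows that the first term is
$n\sigma^2g_n(t)$. Conditioning on $S_n$ and applying
\eqref{eq:positive} to $U$ shows that the second is nonnegative.

(ii) Let $x\in a+\Z$. Splitting according to whether $U>u$,
$$
\sigma^2w(x+u)=(\tfrac12-u)\,\E[X;X\geq x]+(\tfrac12+u)\,\E[X;X>x].
$$
The two expectations are nonnegative by~\eqref{eq:positive} and differ
by $xp(x)$, so one of them is at least $|x|p(x)$. If $x=0$, both equal
$\E[X;X>0]>0$. The nonzero points of $a+\Z$ are bounded away from $0$,
so $w(x+u)\geq c(\frac12-|u|)p(x)$ for some $c>0$ not depending on $x$
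or $u$. Now put $x=s-S_{n-1}$ and take expectations.
\eop

The second lemma is the only place where the maximality of the span is
used.

\begin{lemma}[Asymptotic shift invariance]\label{lem:shift}
For every $t\in\R$, as $n\to\infty$,
$$
\omega_n(t):=\|f_n(\cdot-t)-f_n\|_1\to0.
$$
\end{lemma}

\noindent
{\sc Proof. }
Fix $x$ with $p(x)>0$, and let $N\sim{\rm Bin}(n,p(x))$ count the
indices $i\leq n$ with $X_i=x$. For measurable $G$ with $|G|\leq1$,
symmetry among the $X_i$ and Cauchy--Schwarz give
\begin{align*}
p(x)\big[\E G(Y_{n-1}+x)-\E G(Y_n)\big]
&=\E\big[(\mathbb{I}_{\{X_n=x\}}-p(x))\,G(Y_n)\big]\\
&=\E\big[(N/n-p(x))\,G(Y_n)\big]\;\leq\;\sqrt{p(x)/n}.
\end{align*}
Thus $\|f_{n-1}(\cdot-x)-f_n\|_1\to0$. By the triangle inequality,
$T=\{t:\omega_n(t)\to0\}$ is an additive group that contains the
difference of any two atoms of $X$. These differences generate $\Z$,
because the maximal span is~$1$. Finally, $f_n$ is constant on
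consecutive unit intervals, so $\omega_n(t)=t\,\omega_n(1)$ for
$0\leq t\leq1$. Hence $T=\R$.
\eop

The two theorems now follow.

\medskip

\noindent
{\sc Proof of Theorem~\ref{thm:H}. }
Let $R_n=g_n(Y_n)/f_n(Y_n)$. By Proposition~\ref{prop:zero} and
Lemma~\ref{lem:replace}(i),
\begin{equation}\label{eq:main}
0\leq D(Y_n)\leq D(f_n\|f_n^*)
\leq\log\frac{v_n}{n\sigma^2}+\E\log^+\frac1{R_n},
\end{equation}
where $\log^+=\max\{\log,0\}$. Since $f_n=\E f_{n-1}(\cdot-X)$ and
$g_n=\E f_{n-1}(\cdot-X^*)$ almost everywhere, Lemma~\ref{lem:shift}
and bounded convergence give
$$
\E|R_n-1|\leq\|g_n-f_n\|_1\leq\E\,\omega_{n-1}(X^*-X)\to0.
$$
So $\log^+(1/R_n)\to0$ in probability. By Lemma~\ref{lem:replace}(ii),
$$
\log^+\frac1{R_n}\leq\log^+\frac1{c(\frac12-|U|)},
$$
and the right side is integrable and does not depend on $n$. By
dominated convergence, the last term in~\eqref{eq:main} tends to $0$.
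As $v_n/(n\sigma^2)\to1$, we get $D(Y_n)\to0$, which by~\eqref{eq:goal}
is the assertion of the theorem.
\eop

\noindent
{\sc Proof of Theorem~\ref{thm:D}. }
Let $\phi_n$ be the $N(0,n\sigma^2)$ density. Rounding down to the
lattice $na+\Z$ sends $Y_n+\frac12$ to $S_n$, and it sends $\phi_n$ to
the quantised Gaussian in the definition of $D(S_n)$. By the data
processing inequality, applying the same map to two distributions
cannot increase their relative entropy. Since
$\E(Y_n+\frac12)^2=n\sigma^2+\frac13$, it follows that
$$
0\leq D(\hat S_n)=D(S_n)
\leq D\big(f_n(\cdot-\tfrac12)\,\big\|\,\phi_n\big)
=\frac12\log(2\pi e n\sigma^2)-H(S_n)+\frac1{6n\sigma^2}.
$$
The right side tends to $0$ by Theorem~\ref{thm:H}.
\eop

\end{document}
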